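\documentclass{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\def\FF{\mathbb F}
\def\ZZ{\mathbb Z}
\def\op{\mathop{\mathrm{op}}\nolimits}
\def\rank{\mathop{\mathrm{rank}}\nolimits}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\tr{\top}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cX{{\cal X}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\be{{\bf e}}
\def\bj{{\bf j}}
\def\bo{{\bf 0}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exa}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}

\newcommand{\heading}[1]{\par\medskip\noindent{\bf #1.}\ }

\begin{document}

\begin{frontmatter}

\title{The supersaturation function for eventown and self-dual codes}
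\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be a family of subsets of even size in an $n$-element set, and let $\op(\cA)$ be the number of pairs of its members that intersect in an odd number of elements. By the eventown theorem, $\op(\cA)>0$ as soon as $|\cA|>2^{\lfloor n/2\rfloor}$. The minimum of $\op(\cA)$ is computed for every $n$ and every size $|\cA|$. In particular, $|\cA|=2^{\lfloor n/2\rfloor}+s$ implies $\op(\cA)\geq s\cdot 2^{\lfloor n/2\rfloor-1}$ for all $s\geq 1$, which proves a conjecture of O'Neill. All families that attain this bound are described. The main tool is a sharp decomposition of the short vectors in the lattice generated by the standard basis and the columns of a scaled Walsh--Hadamard matrix.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Binary vectors of even weight, together with the standard scalar product, appear in several areas. In extremal set theory they represent sets of even size, and a family of pairwise orthogonal ones is called an \emph{eventown}. In coding theory, the maximal eventowns of even length are the self-dual codes. In finite geometry, the nonzero even vectors of odd length are the points of a symplectic polar space over $\FF_2$. Berlekamp~\cite{berlekamp} and Graver~\cite{graver} proved that an eventown on $n$ elements has at most $N=2^{\lfloor n/2\rfloor}$ members.

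In this paper, we study what happens above this bound. Let $\op(\cA)$ be the number of pairs with an odd intersection in a family $\cA$ of even sets. A set added to an eventown of size $N$ meets exactly $N/2$ of its members oddly. O'Neill~\cite{oneill} conjectured that this cost per additional set cannot be avoided, that is,
\begin{equation}\label{conj}
|\cA|\geq N+s\quad\Longrightarrow\quad \op(\cA)\geq \frac{sN}{2}
\end{equation}
for $1\leq s\leq N-2^{\lfloor n/4\rfloor}$, and he verified the cases $s=1,2$. Antipov and Cherkashin~\cite{antipov} obtained half of the bound by a spectral method. Wei, Zhao, Zhang, and Ge~\cite{wei} proved~\eqref{conj} for large $n$ and $s\leq 2^{\lfloor n/8\rfloor}/n$. The best result we are aware of is due to Han, Zhang, and Zhao~\cite{han}, who reached $s\leq N/26$. Families that attain the conjectured value were constructed in~\cite{oneill} and, for further values of $s$, by Niu, Hang, and Cao~\cite{niu}. Here we prove~\eqref{conj} for all $n$ and $s$. In fact, we compute the minimum of $\op(\cA)$ for families of every size, and we classify the cases of equality in~\eqref{conj}.

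Two features make the problem difficult. Firstly, the eigenvalue method gives only $\op(\cA)\geq s(N+s)/4$. This parabola meets the line $sN/2$ at $s=0$ and $s=N$, and lies below it in between. Secondly, an extremal family need not be close to a large eventown. For example, if $n\equiv 1\pmod 4$, then $W\cup W^{\bot}$ is extremal for each nondegenerate subspace $W$ of size $N$, although it contains no eventown with more than $2\sqrt{N}$ members.

Our approach has a parallel in the work of Orel and Vi\v{s}nji\'{c}~\cite{OV} on the graph of invertible symmetric binary matrices. They write the difference of two matrices as a short sum of terms $\bx_i\bx_i^{\tr}$ and read the distance off a Gram matrix of the vectors $\bx_i$. In the degenerate case, the vectors extended by a parity bit span a self-orthogonal code. We decompose the characteristic function of a family. If the family is a candidate for a counterexample, then this function differs from a fixed point of the Fourier transform by a short signed sum of point masses at some vectors $\bx_i$. The number of odd pairs is then determined by the Gram matrix $[\bx_i^{\tr}\bx_j]$, and the extremal case is again the one where the $\bx_i$ span a self-orthogonal code. We use the parity extension and the coordinates from~\cite{OV}. For matrices, a short decomposition exists by linear algebra. In our setting its existence is the main difficulty, and it is established in Proposition~\ref{decomp}. The halving step in that proof resembles the recursive decoding of Barnes--Wall lattices~\cite{MN} and the restriction to hyperplanes in the testing of Reed--Muller codes~\cite{BKSSZ}.

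Section~\ref{s2} fixes the notation and states the main results (Theorems~\ref{thm-min} and~\ref{thm-extremal}). Section~\ref{s3} collects the linear algebra that we need, and Section~\ref{s4} contains the decomposition of short lattice vectors with its consequence for the Fourier transform. The two theorems are proved in Sections~\ref{s5} and~\ref{s6}. In Section~\ref{s7}, we restate the first theorem for Gram matrices and for polar spaces.

\section{Notation and main results}
\label{s2}

Elements of $\FF_2^n$ are column vectors, and they are identified with subsets of $\{1,\ldots,n\}$. We write $\be_1,\ldots,\be_n$ for the standard basis, $\bj_n$ for the all-one vector, and $I$ and $J$ for the identity and the all-one matrix. As in~\cite{OV}, we put $\bx\circ\by=\bx\by^{\tr}+\by\bx^{\tr}$ and
$$\overline{\bx}=\left(\begin{array}{c}\bx\\ \bx^{\tr}\bx\end{array}\right).$$
The even sets form the subspace $E_n=\{\bx\in\FF_2^n : \bx^{\tr}\bx=0\}$. Orthogonal complements are always taken inside $E_n$, so
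$$W^{\bot}=\{\bx\in E_n : \bx^{\tr}\by=0\ \textrm{for all}\ \by\in W\}.$$
For $\cA\subseteq E_n$, let $\op(\cA)$ be the number of unordered pairs $\{\bx,\by\}\subseteq\cA$ with $\bx^{\tr}\by=1$. Thus $\cA$ is an eventown if and only if $\op(\cA)=0$. The \emph{supersaturation function} is
$$\op_n(m)=\min\{\op(\cA) : \cA\subseteq E_n,\ |\cA|=m\}.$$
We assume that $n\geq 3$, since $E_1$ and $E_2$ are eventowns, and we put
$$N=2^{\lfloor n/2\rfloor},\qquad \varrho=\left\{\begin{array}{ll}1&\textrm{if}\ n\ \textrm{is odd},\\ 2&\textrm{if}\ n\ \textrm{is even}.\end{array}\right.$$
The number $\varrho$ is the size of $E_n^{\bot}$, which equals $\{\bo\}$ or $\{\bo,\bj_n\}$, respectively.

Theorem~\ref{thm-min} gives the supersaturation function for all sizes.

\begin{thm}\label{thm-min}
Let $\varrho\leq m\leq 2^{n-1}$, and write $m-\varrho=q(N-\varrho)+r$ with integers $q\geq 0$ and $0\leq r<N-\varrho$. Then
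$$\op_n(m)=\frac{N}{2}\left(\binom{q}{2}(N-\varrho)+qr\right).$$
\end{thm}

The formula can also be written as
$$\op_n(m)=\frac{N}{2}\sum_{i\geq 1}\max\{0,\ m-\varrho-i(N-\varrho)\}.$$
For $m=N+s$, the first two summands are $s$ and $\max\{0,s-(N-\varrho)\}$. This gives O'Neill's conjecture, together with the exact range in which it is sharp.

\begin{cor}\label{cor-oneill}
If $1\leq s\leq 2^{n-1}-N$, then $\op_n(N+s)\geq sN/2$. Equality holds if and only if $s\leq N-\varrho$.
\end{cor}

Theorem~\ref{thm-extremal} describes the families that attain this bound.

\begin{thm}\label{thm-extremal}
Let $n$ be odd, $1\leq s\leq N-1$, and let $\cA\subseteq E_n$ have $N+s$ members. Then $\op(\cA)=sN/2$ if and only if
$$\cA=(W_1\cup W_2)\backslash\cD,$$
where $W_1,W_2\subseteq E_n$ are subspaces of size $N$, the set $\cD$ is an eventown contained in the symmetric difference of $W_1$ and $W_2$, and one of the following holds:
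\begin{enumerate}
\item[(i)] $W_1^{\bot}=W_1$ and $W_2^{\bot}=W_2$;
\item[(ii)] $W_1^{\bot}=W_2$.
\end{enumerate}
\end{thm}

\begin{remark}
If $n$ is even, then appending a zero coordinate embeds $E_n$ in $E_{n+1}$ and changes neither $N$ nor $\op(\cA)$. Hence Theorem~\ref{thm-extremal}, applied in $E_{n+1}$, covers even $n$ as well.
\end{remark}

\begin{exa}
For $n=5$ we have $N=4$. Let $W_1=\{\emptyset,12,13,23\}$, so that $W_2=W_1^{\bot}=\{\emptyset,45,1234,1235\}$, and let $\cD=\{13,45\}$. Then $\cA=\{\emptyset,12,23,1234,1235\}$ has $N+1$ members and exactly $N/2=2$ odd pairs. It contains no eventown of size $N$.
\end{exa}

\section{Coordinates and self-dual codes}
\label{s3}

Lemma~\ref{coord} combines the parity extension with a special case of the identity in~\cite[Lemma~3.7]{OV}.

\begin{lemma}\label{coord}
Let $n=2k+1$. There is a linear bijection $\Phi:\FF_2^k\times\FF_2^k\to E_n$ such that
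$$\Phi({\bf a},{\bf b})^{\tr}\Phi({\bf c},{\bf d})={\bf a}^{\tr}{\bf d}+{\bf b}^{\tr}{\bf c}$$
for all ${\bf a},{\bf b},{\bf c},{\bf d}\in\FF_2^k$.
\end{lemma}
\begin{proof}
The map $\bx\mapsto\overline{\bx}$ is a linear bijection from $\FF_2^{2k}$ onto $E_n$, and $\overline{\bx}^{\tr}\overline{\bz}=\bx^{\tr}(I+J)\bz$. For $i=1,\ldots,k$, put
$$\by_{2i-1}=\be_1+\cdots+\be_{2i-2}+\be_{2i-1},\qquad \by_{2i}=\be_1+\cdots+\be_{2i-2}+\be_{2i}.$$
These vectors form a basis of $\FF_2^{2k}$, as their matrix is triangular with ones on the diagonal. Since
$$\by_{2i-1}\circ\by_{2i}=\be_{2i-1}\circ\be_{2i}+(\be_1+\cdots+\be_{2i-2})\circ(\be_{2i-1}+\be_{2i}),$$
we have $I+J=\sum_{i=1}^k\by_{2i-1}\circ\by_{2i}$. It remains to define $\Phi({\bf a},{\bf b})=\overline{\bx}$, where $\bx$ is the solution of $\by_{2i-1}^{\tr}\bx=a_i$, $\by_{2i}^{\tr}\bx=b_i$ $(i=1,\ldots,k)$.
\end{proof}

So for odd $n$ the scalar product on $E_n$ is a nondegenerate alternate form. In particular, $|E_n|=N^2$, every subspace satisfies $|W|\cdot|W^{\bot}|=N^2$, and every eventown lies in a subspace $C$ with $C^{\bot}=C$. For even $n$ we have
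\begin{equation}\label{split}
E_n=(E_{n-1}\times\{0\})\oplus\langle\bj_n\rangle,
\end{equation}
and $\bj_n$ is orthogonal to the whole of $E_n$.

Lemma~\ref{spread} is the classical construction of a symplectic spread from symmetric matrices with invertible differences (cf.~\cite{CCKS}). For even $n$, the subspaces in it are self-dual codes.

\begin{lemma}\label{spread}
There are $N/\varrho+1$ subspaces $C\subseteq E_n$ of size $N$ with $C^{\bot}=C$ such that any two of them intersect in $E_n^{\bot}$.
\end{lemma}
\begin{proof}
Let $n=2k+1$. For a symmetric $k\times k$ matrix $A$ over $\FF_2$, define $C_A=\{\Phi({\bf a},A{\bf a}) : {\bf a}\in\FF_2^k\}$, and let $C_{\infty}=\Phi(\{\bo\}\times\FF_2^k)$. By Lemma~\ref{coord}, each of these subspaces equals its orthogonal complement. Moreover,
$$C_A\cap C_{\infty}=\{\bo\},\qquad \dim(C_A\cap C_B)=k-\rank(A-B).$$
Fix a basis $\theta_1,\ldots,\theta_k$ of $\FF_{2^k}$ over $\FF_2$ and put $A_{\lambda}=[\Tr(\lambda\theta_i\theta_j)]_{i,j=1}^k$ for $\lambda\in\FF_{2^k}$, where $\Tr$ is the field trace. The trace form is nondegenerate, so $A_{\lambda}-A_{\mu}=A_{\lambda-\mu}$ is invertible whenever $\lambda\neq\mu$. Hence $C_{\infty}$ and the $N$ subspaces $C_{A_{\lambda}}$ are as required.

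If $n$ is even, we take the $N/2+1$ subspaces $C\subseteq E_{n-1}$ just constructed. By~\eqref{split}, the subspaces $(C\times\{0\})\oplus\langle\bj_n\rangle$ are as required.
\end{proof}

\section{Short vectors and the Fourier transform}
\label{s4}

For a real function $f$ on a finite set, we write $\|f\|_1=\sum_{\bx}|f(\bx)|$, $\|f\|^2=\sum_{\bx}f(\bx)^2$, and $\sigma(f)=\sum_{\bx}f(\bx)$. If $f$ is integer-valued, then $\|f\|^2\geq\|f\|_1$. The characteristic function of a set $S$ is denoted by $\chi_S$. The Walsh--Hadamard transform of a function $g$ on $\FF_2^d$ is
$$(H_dg)(\bx)=\sum_{\bz\in\FF_2^d}(-1)^{\bx^{\tr}\bz}g(\bz).$$
It satisfies $\|H_dg\|^2=2^d\|g\|^2$ and $|(H_dg)(\bx)|\leq\|g\|_1$ for all $\bx$. Given integers $0\leq t\leq d$, we put $M=2^t$ and $R=2^{d-t}$, and we consider the lattice
$$\Lambda_{d,t}=\left\{w+\tfrac{1}{M}H_dg\ :\ w,g:\FF_2^d\to\ZZ\right\}.$$

\begin{lemma}\label{sameside}
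Let $u=w+\frac1M H_dg$, where $w,g$ are integer-valued, and suppose that $\|u\|^2<R/2$. Then $\|w\|_1<R/2$ if and only if $\|g\|_1<M/2$.
\end{lemma}
\begin{proof}
Put $\alpha=\|g\|_1/M$ and $\beta=\|w\|_1/R$. We have $\|w\|^2\geq R\beta$ and $\|\frac1M H_dg\|^2=\frac{R}{M}\|g\|^2\geq R\alpha$. The scalar product of $w$ and $\frac1M H_dg$ has absolute value at most $R\alpha\beta$. Therefore
$$\frac R2>\|u\|^2\geq R(\alpha+\beta-2\alpha\beta)=\frac R2-2R\left(\frac12-\alpha\right)\left(\frac12-\beta\right),$$
so $\frac12-\alpha$ and $\frac12-\beta$ are nonzero and have the same sign.
\end{proof}

Proposition~\ref{decomp} is the central step of the paper.

\begin{prop}\label{decomp}
If $u\in\Lambda_{d,t}$ and $\|u\|^2<R/2$, then $u=w+\frac1M H_dg$ for some integer-valued functions $w,g$ with $\|w\|_1<R/2$ and $\|g\|_1<M/2$.
\end{prop}
\begin{proof}
By Lemma~\ref{sameside}, it suffices to find a representation that satisfies one of the two bounds. If $t=0$, then $u$ is integer-valued and we take $g=0$. If $t=d$, then every integer-valued $w$ equals $\frac1M H_d(H_dw)$, so $u$ has a representation with $w=0$. We now let $1\leq t\leq d-1$ and use induction on $d$.

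\heading{Step 1} We may assume that $|u(\bx)|\leq\frac12$ for all $\bx$.

Indeed, let $u'$ be obtained from $u$ by subtracting from each value a nearest integer. Then $u'\in\Lambda_{d,t}$ and $\|u'\|\leq\|u\|$. A representation of $u'$ with $\|g\|_1<M/2$ yields a representation of $u$ with the same $g$.

\heading{Step 2} We claim that, on one half of $\FF_2^d$, the function $u$ has a representation without an integer part.

Write each function on $\FF_2^d=\FF_2^{d-1}\times\FF_2$ as the pair of its restrictions to the two values of the last coordinate, and put $H=H_{d-1}$. Then
\begin{equation}\label{recursion}
H_d(g_0,g_1)=\big(H(g_0+g_1),\ H(g_0-g_1)\big).
\end{equation}
For $u=(u_0,u_1)$, it follows that
$$u_0,\,u_1\in\Lambda_{d-1,t},\qquad u_0+u_1,\,u_0-u_1\in\Lambda_{d-1,t-1}.$$
The parameters $(M,R)$ of these two lattices are $(M,R/2)$ and $(M/2,R)$, respectively. Choose $i\in\{0,1\}$ with $\|u_i\|^2\leq\|u\|^2/2<R/4$. By the induction hypothesis, $u_i=w'+\frac1M Hp$, where $w',p$ are integer-valued and $\|p\|_1<M/2$. All values of $\frac1M Hp$ are less than $\frac12$ in absolute value. Together with Step~1, this gives $|w'(\bx)|<1$ for all $\bx$. Hence $w'=0$ and
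\begin{equation}\label{half1}
u_i=\tfrac1M Hp.
\end{equation}

\heading{Step 3} We claim that $u$ has a representation with $\|w\|_1<R/2$.

Since $\|u_0+u_1\|^2+\|u_0-u_1\|^2=2\|u\|^2$, there is $\varepsilon\in\{1,-1\}$ such that $\|u_{1-i}+\varepsilon u_i\|^2<R/2$. By the induction hypothesis for $\Lambda_{d-1,t-1}$, we have $u_{1-i}+\varepsilon u_i=v+\frac2M Hp'$, where $v,p'$ are integer-valued and $\|v\|_1<R/2$. By~\eqref{half1},
\begin{equation}\label{half2}
u_{1-i}=v+\tfrac1M H(2p'-\varepsilon p).
\end{equation}
The functions $p$ and $2p'-\varepsilon p$ are congruent modulo $2$. So, in either order, they can be written as $g_0+g_1$ and $g_0-g_1$ with integer-valued $g_0,g_1$. Now \eqref{recursion}--\eqref{half2} show that $u=w+\frac1M H_dg$, where $w_i=0$ and $w_{1-i}=v$. Since $\|w\|_1=\|v\|_1<R/2$, the proof is complete.
\end{proof}

In the rest of this section, $n=2k+1$. For a real function $f$ on $E_n$, define
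$$(Ff)(\bx)=\frac1N\sum_{\by\in E_n}(-1)^{\bx^{\tr}\by}f(\by).$$
In the coordinates of Lemma~\ref{coord}, $Ff=\frac1N H_{2k}\widetilde f$, where $\widetilde f({\bf a},{\bf b})=f({\bf b},{\bf a})$. Hence $\Lambda_{2k,k}$ consists of the functions $w+Fg$ with integer-valued $w,g$, and Proposition~\ref{decomp} applies to them with $M=R=N$. The operator $F$ is symmetric and $F^2$ is the identity. Further, $(Ff)(\bo)=\sigma(f)/N$, and $F\chi_W=\frac{|W|}{N}\chi_{W^{\bot}}$ for each subspace $W$. We put
\begin{equation}\label{defQ}
Q(f)=\frac N2\|Ff-f\|^2=N\|f\|^2-\sum_{\bx,\by\in E_n}(-1)^{\bx^{\tr}\by}f(\bx)f(\by).
\end{equation}
The eigenvalue bound from the introduction is the inequality $Q(f)\geq 0$. For integer-valued functions it can be improved.

\begin{prop}\label{key}
Let $f:E_n\to\ZZ$ and $\sigma(f)\equiv b\pmod N$, where $0\leq b<N$. Then
$$Q(f)\geq b(N-b).$$
If equality holds and $b\neq N/2$, then $f=\psi-\chi_D$, where $F\psi=\psi$ and $D$ is an eventown, with $|D|=N-b$ if $b>0$ and $D=\emptyset$ if $b=0$.
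\end{prop}
\begin{proof}
Let $u=Ff-f$, so that $u\in\Lambda_{2k,k}$ and $Fu=-u$. If $\|u\|^2\geq N/2$, then $Q(f)\geq N^2/4\geq b(N-b)$, and the last inequality is strict unless $b=N/2$. Assume now that $\|u\|^2<N/2$. By Proposition~\ref{decomp}, $u=w+Fg$ with integer-valued $w,g$ such that $\|w\|_1,\|g\|_1<N/2$. The equation $Fu=-u$ becomes
$$w+g=-F(w+g).$$
The values on the left are integers, while those on the right have absolute value at most $\|w+g\|_1/N<1$. Thus $w=-g$ and $u=Fg-g$. In other words, $f-g$ is fixed by $F$ and $Q(f)=Q(g)$.

Evaluating $F(f-g)=f-g$ at $\bo$ shows that $N$ divides $\sigma(f-g)$, so $\sigma(g)\equiv b\pmod N$. Let $\ell=\|g\|_1$. Since $|\sigma(g)|\leq\ell<N/2$, we have $|\sigma(g)|=\min\{b,N-b\}$. The function $x\mapsto x(N-x)$ is strictly increasing on $[0,N/2]$, so~\eqref{defQ} gives
\begin{equation}\label{chain}
Q(f)=Q(g)\geq N\ell-\ell^2\geq|\sigma(g)|\big(N-|\sigma(g)|\big)=b(N-b).
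\end{equation}

Suppose that equality holds. The second inequality in~\eqref{chain} forces $\ell=|\sigma(g)|$, so $g$ does not change sign. The first one forces $\|g\|^2=\ell$ and $\bx^{\tr}\by=0$ for all $\bx,\by$ in the support $S$ of $g$. Hence $g=\pm\chi_S$ and $S$ is an eventown. If $g=-\chi_S$, which includes the case $S=\emptyset$, we take $\psi=f-g$ and $D=S$. Otherwise $|S|=b>0$. We then pick a subspace $C=C^{\bot}$ that contains $S$, and we take $\psi=f-g+\chi_C$ and $D=C\backslash S$.
\end{proof}

\section{Proof of Theorem~\ref{thm-min}}
\label{s5}

\begin{proof}[Proof of the upper bound]
Let $C_1,\ldots,C_h$ be the subspaces from Lemma~\ref{spread}, where $h=N/\varrho+1$. Since $h(N-\varrho)=2^{n-1}-\varrho$, we have $q\leq h$, and $r=0$ if $q=h$. Let $\cA$ consist of $E_n^{\bot}\cup C_1\cup\cdots\cup C_q$ and of $r$ vectors from $C_{q+1}\backslash E_n^{\bot}$. Then $|\cA|=m$. There is no odd pair inside one $C_i$. If $\bx\in C_i\backslash E_n^{\bot}$ and $j<i$, then $\bx\notin C_j^{\bot}$, so $\bx$ forms an odd pair with exactly $N/2$ vectors in $C_j$. Consequently,
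$$\op(\cA)=\frac N2\left(\sum_{i=1}^q(i-1)(N-\varrho)+qr\right)=\frac N2\left(\binom q2(N-\varrho)+qr\right).\qedhere$$
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\cA\subseteq E_n$ and $|\cA|=m$. Substituting $m-\varrho=q(N-\varrho)+r$, we see that the required inequality is
\begin{equation}\label{goal}
\op(\cA)\geq\frac N2\left(q(m-\varrho)-\binom{q+1}{2}(N-\varrho)\right).
\end{equation}
We distinguish two cases.

\heading{Case 1} Let $n$ be odd. We prove that
\begin{equation}\label{linear}
\op(\cX)\geq\frac N2\left(q|\cX|-\binom{q+1}{2}(N-1)\right)
\end{equation}
for every $\cX\subseteq E_n\backslash\{\bo\}$ and every integer $q\geq0$. Then~\eqref{goal} follows by taking $\cX=\cA\backslash\{\bo\}$.

Let $f=\chi_{\cX}+q\chi_{\{\bo\}}$ and $\sigma=\sigma(f)=|\cX|+q$. The double sum in~\eqref{defQ} equals $\sigma^2-4\op(\cX)$, so
$$Q(f)=N(|\cX|+q^2)-\sigma^2+4\op(\cX).$$
We also have
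$$Q(f)\geq(\sigma-qN)\big((q+1)N-\sigma\big).$$
Indeed, this is Proposition~\ref{key} if $qN\leq\sigma<(q+1)N$, and otherwise the right-hand side is not positive. When we compare the two formulas, the terms $\sigma^2$ cancel and we obtain
\begin{align*}
4\op(\cX)&\geq N\big((2q+1)(|\cX|+q)-|\cX|-q^2-q(q+1)N\big)\\
&=N\big(2q|\cX|-q(q+1)(N-1)\big),
\end{align*}
which is~\eqref{linear}.

\heading{Case 2} Let $n$ be even. For a nonzero $\bx\in E_{n-1}$, let $c(\bx)\in\{0,1,2\}$ be the number of members of $\cA$ in the coset $(\bx,0)+\langle\bj_n\rangle$. By~\eqref{split}, $\sum_{\bx}c(\bx)\geq m-2$, and $\op(\cA)$ is the sum of $c(\bx)c(\by)$ over all unordered odd pairs $\{\bx,\by\}\subseteq E_{n-1}$. Form a random set $\cX$ by including each nonzero $\bx\in E_{n-1}$ independently with probability $c(\bx)/2$. The expected value of $\op(\cX)$ is $\op(\cA)/4$, and that of $|\cX|$ is at least $(m-2)/2$. Inequality~\eqref{linear} holds in $E_{n-1}$ with $N/2$ in place of $N$. Taking expectations, we get
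$$\frac{\op(\cA)}{4}\geq\frac N4\left(q\cdot\frac{m-2}{2}-\binom{q+1}{2}\left(\frac N2-1\right)\right),$$
which is~\eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm-extremal}}
\label{s6}

In this section, $n$ is odd. We need one more lemma. Its proof is a variant of the argument that identifies the square lattice graph from its parameters~\cite{shrikhande}.

\begin{lemma}\label{two}
Let $\psi:E_n\to\ZZ$ be nonnegative with $F\psi=\psi$ and $\psi(\bo)=2$. Then $\psi=\chi_{W_1}+\chi_{W_2}$ for subspaces $W_1,W_2$ of size $N$ that satisfy (i) or (ii) in Theorem~\ref{thm-extremal}.
\end{lemma}
\begin{proof}
We have $\sigma(\psi)=2N$. Therefore $\psi(\bx)=(F\psi)(\bx)\leq2$, with equality if and only if $\bx$ is orthogonal to the support of $\psi$. So $U=\{\bx:\psi(\bx)=2\}$ is a subspace, the support of $\psi$ lies in $U^{\bot}$, and $\psi=F\psi$ is constant on the cosets of $U$. The set $S=\{\bx:\psi(\bx)=1\}$ has $2(N-|U|)$ elements. If it is empty, then $U^{\bot}=U$ and we take $W_1=W_2=U$. Assume that $S\neq\emptyset$.

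Let $*$ denote convolution on $E_n$. Since $F(\psi*\psi)=N(F\psi)^2$ and $\psi^2=\psi+2\chi_U$, we obtain $\psi*\psi=N\psi+2|U|\chi_{U^{\bot}}$. From $\chi_S=\psi-2\chi_U$ it follows that
\begin{equation}\label{conv}
(\chi_S*\chi_S)(\bx)=\left\{\begin{array}{ll}N-2|U|&\textrm{if}\ \bx\in S,\\ 2|U|&\textrm{if}\ \bx\in U^{\bot}\backslash(S\cup U).\end{array}\right.
\end{equation}

For $\bx,\by\in S$, write $\bx\approx\by$ if $\bx+\by\in S\cup U$. This relation is reflexive and symmetric. By~\eqref{conv}, each element of $S$ is related to exactly $N-|U|$ elements. To prove transitivity, suppose that $\bx\approx\by$ and $\bx\approx\bz$, but $\by+\bz\notin S\cup U$. By~\eqref{conv}, the only ordered pairs in $S\times S$ with the sum $\by+\bz$ are $(\by+{\bf u},\bz+{\bf u})$ and $(\bz+{\bf u},\by+{\bf u})$, where ${\bf u}\in U$. Neither $\bx+\by$ nor $\bx+\bz$ lies in $U$, because their sum is outside $S\cup U$. Hence $(\bx+\by,\bx+\bz)$ is one of these pairs. This gives $\bx\in U$ or $\by+\bz\in\bx+U\subseteq S$, a contradiction.

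Thus $S$ splits into two equivalence classes $S_1,S_2$ of size $N-|U|$, and both are unions of cosets of $U$. If $\bx,\by\in S_i$ and $\bx+\by\notin U$, then $\bx+\by\in S$ and $\bx+\by\approx\bx$. So $W_i=S_i\cup U$ is a subspace of size $N$, and $\psi=\chi_{W_1}+\chi_{W_2}$. Applying $F$, we get
$$\chi_{W_1^{\bot}}+\chi_{W_2^{\bot}}=\chi_{W_1}+\chi_{W_2}.$$
A subspace contained in $W_1\cup W_2$ lies in $W_1$ or in $W_2$. Hence either $W_1^{\bot}=W_2$, or $W_1^{\bot}=W_1$ and then also $W_2^{\bot}=W_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-extremal}]
By~\eqref{defQ}, $Q(\chi_{\cA})=4\op(\cA)-s(N+s)$. So $\op(\cA)=sN/2$ is equivalent to
\begin{equation}\label{tight}
Q(\chi_{\cA})=s(N-s).
\end{equation}

Suppose that $\cA$ has the stated form. Under both (i) and (ii), the function $\psi=\chi_{W_1}+\chi_{W_2}$ is fixed by $F$, and $W_1\cap W_2$ is orthogonal to $W_1\cup W_2$. Therefore $D=\cD\cup(W_1\cap W_2)$ is an eventown, $\chi_{\cA}=\psi-\chi_D$, and $|D|=N-s$. Hence $Q(\chi_{\cA})=Q(\chi_D)=N|D|-|D|^2$, which is~\eqref{tight}.

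Conversely, assume~\eqref{tight}. We claim that $\chi_{\cA}=\psi-\chi_D$, where $F\psi=\psi$ and $D$ is an eventown of size $N-s$.

\heading{Case 1} Let $s\neq N/2$. Then the claim is contained in Proposition~\ref{key}.

\heading{Case 2} Let $s=N/2$. We have $\bo\in\cA$, since otherwise replacing a member of an odd pair by $\bo$ would contradict Corollary~\ref{cor-oneill}. For $f=\chi_{\cA}+\chi_{\{\bo\}}$, formula~\eqref{defQ} gives
$$Q(f)=Q(\chi_{\cA})+3N-2(N+s)-1=(s+1)(N-s-1).$$
As $\sigma(f)=N+s+1$ is not congruent to $N/2$ modulo $N$, Proposition~\ref{key} yields $f=\psi-\chi_{D'}$, where $F\psi=\psi$ and $D'$ is an eventown of size $N-s-1$. Now $\psi(\bo)=\sigma(\psi)/N=2=f(\bo)$, so $\bo\notin D'$. The claim holds with $D=D'\cup\{\bo\}$.

\medskip
In both cases, $\psi=\chi_{\cA}+\chi_D$ is nonnegative and $\psi(\bo)=\sigma(\psi)/N=2$. By Lemma~\ref{two},
$$\chi_{\cA}+\chi_D=\chi_{W_1}+\chi_{W_2},$$
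where $W_1,W_2$ satisfy (i) or (ii). So the elements of $W_1\cap W_2$ lie in both $\cA$ and $D$, and the other elements of $W_1\cup W_2$ lie in exactly one of them. It remains to put $\cD=D\backslash(W_1\cap W_2)$.
\end{proof}

\section{Gram matrices and polar spaces}
\label{s7}

For arbitrary $\bx,\by\in\FF_2^n$ we have
$$\overline{\bx}^{\tr}\overline{\by}=\det\left(\begin{array}{cc}\bx^{\tr}\bx&\bx^{\tr}\by\\ \by^{\tr}\bx&\by^{\tr}\by\end{array}\right).$$
Orel and Vi\v{s}nji\'{c} used this identity to show that vectors with a Gram matrix of rank at most one span a space of dimension at most $\lfloor\frac{n+1}{2}\rfloor$ \cite[Lemma~3.12]{OV}. Since $\bx\mapsto\overline{\bx}$ is a bijection from $\FF_2^n$ onto $E_{n+1}$, Theorem~\ref{thm-min} gives the exact quantitative form of their lemma.

\begin{cor}
Among all sets of $m$ vectors in $\FF_2^n$, the least number of pairs with an invertible Gram matrix is $\op_{n+1}(m)$. In particular, any $2^{\lfloor(n+1)/2\rfloor}+s$ vectors contain at least $s\cdot2^{\lfloor(n-1)/2\rfloor}$ such pairs.
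\end{cor}

By Lemma~\ref{coord}, the nonzero vectors in $E_{2k+1}$ are the points of the symplectic polar space $W(2k-1,2)$, and the odd pairs are its noncollinear pairs. Inequality~\eqref{linear} and the construction in Section~\ref{s5} therefore solve the edge-isoperimetric problem for its collinearity graph.

\begin{cor}
Among all sets of $q(2^k-1)+r$ points in $W(2k-1,2)$, where $0\leq r<2^k-1$, the least number of noncollinear pairs is
$$2^{k-1}\left(\binom q2(2^k-1)+qr\right).$$
\end{cor}

For $r=0$ this is the known eigenvalue bound, and the sets that attain it are the $q$-tight sets~\cite{BKLP}. An extension of Theorem~\ref{thm-extremal} to families of all sizes would thus include a classification of the tight sets in $W(2k-1,2)$, which we do not attempt here.

\end{document}
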